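\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\red}{red}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[Embedding of periodic semigroups]{Embedding in periodic regular and factorisable monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Mathematical Subject Classification (2020):} 20M17, 20M10, 20M18, 20F50.\\
{\it Key words:} Regular semigroup, periodic semigroup, factorisable monoid, embedding, free Burnside group.}

\begin{abstract}
Every periodic semigroup is shown to embed in a periodic regular semigroup with no new periods, and in a periodic factorisable monoid.
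A finite semigroup embeds in a locally finite regular semigroup whose subgroups divide its own, but some locally finite semigroups have no locally finite regular oversemigroup.
A finitely generated inverse semigroup of bounded torsion and odd period embeds in a factorisable inverse monoid whose group of units has finite exponent.
\end{abstract}

\maketitle

\section{Introduction}

Structure theorems for semigroups often come in two strengths.
The weaker says that every member of a class \emph{divides} a well-behaved semigroup, that is, it is a homomorphic image of a subsemigroup of one.
The stronger says that it \emph{embeds} in one.
For inverse semigroups, covers inside semidirect products correspond to embeddings in factorisable inverse monoids \cite{MR}.
Gould, Hartmann and Szendrei \cite{GHS} carried the embedding theorem beyond the regular case: every restriction semigroup embeds in a factorisable restriction monoid.
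Their construction uses a free monoid acting inside a free group, and so it does not preserve torsion.

This paper concerns the corresponding question for arbitrary semigroups.
Every semigroup embeds in a full transformation monoid, which is regular, but this creates new subgroups and, in the infinite case, elements of infinite order.
The question is whether regularity can be achieved without them.

For division the answer is known.
Following the synthesis theorem of Rhodes and Allen \cite{RA}, Birget \cite{B1,B2} proved that every semigroup $S$ divides a regular semigroup whose subgroups divide those of $S$, and which is finite, periodic or of bounded torsion if $S$ is; see also \cite{BM}.
His construction gives an embedding when $S$ is unambiguous, meaning that its $\mathcal L$- and $\mathcal R$-orders are unions of trees.
In general $S$ is first replaced by an unambiguous cover, and the embedding is lost.
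The two strengths can be far apart.
For instance, a finite semigroup divides a finite inverse semigroup as soon as its idempotents commute \cite{Ash}, while embeddability in an inverse semigroup requires infinitely many quasi-identities \cite{Sch}.

We prove that, for periodic semigroups, division can be replaced by embedding.
Every periodic semigroup $S$ embeds in a periodic regular semigroup $R$ in which the period of each element divides the period of an element of $S$.
In particular, aperiodic semigroups embed in aperiodic regular ones.
The embedding does not alter Green's quasi-orders on $S$.
If $S$ is finite, then $R$ is locally finite and its subgroups divide subgroups of $S$.
Adjoining a group of units then embeds every periodic semigroup in a periodic factorisable monoid.

As in \cite{B2}, we adjoin an element $\ol s$ with $s\ol ss=s$ for each $s\in S$.
The new ingredient is a concrete action of these elements which needs no hypothesis on the $\mathcal L$- and $\mathcal R$-orders.
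The element $\ol s$ restores only the information that $s$ has kept, and fills in the rest with default values.
These values prevent the new elements from forming new groups.

In the last section we show that local finiteness, unlike periodicity, cannot always be preserved.
We also prove a bounded torsion version of the factorisable embedding theorem for inverse semigroups, using Coulon's criterion \cite{C} for triviality in free Burnside groups.

Two cases of Birget's theorem are not upgraded here.
We do not prove that $R$ can be chosen finite when $S$ is finite, or of bounded torsion when $S$ is of bounded torsion.
For aperiodic semigroups the first statement would settle a problem of Kublanovsky \cite[Section 4]{Ly}; we obtain it only with a locally finite oversemigroup.

\section{Preliminaries}

Partial mappings act on the right, and $f\subseteq g$ means that $f$ is a restriction of $g$.
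For a semigroup $S$, the monoid $S^1$ is obtained by adjoining a \emph{new} identity element, even if $S$ has one already.

\subsection{Periodicity and divisibility}
An element $a$ of a semigroup is \emph{$m$-periodic} if $a^k=a^{k+m}$ for some $k\ge1$.
The least such $m\ge 1$ is the \emph{period} of $a$, and it divides all the others.
A semigroup is \emph{periodic} if each element has a period, and \emph{aperiodic} if each element is $1$-periodic.
It has \emph{bounded torsion} if it satisfies an identity $x^k=x^{k+m}$ with $k,m\ge1$.

\begin{Lem}\label{per}
\begin{enumerate}
\item[(i)] If $ab$ is $m$-periodic, then so is $ba$.
\item[(ii)] If $f\subseteq g$ are partial transformations of a set and $g$ is $m$-periodic, then so is $f$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (i) follows from $(ba)^{k+1}=b(ab)^ka$.
For (ii), let $g^k=g^{k+m}$.
A point $y$ lies in $\dom f^j$ exactly when $yg^i$ is defined and lies in $\dom f$ for $0\le i<j$, and then $yf^j=yg^j$.
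Every power of $g$ equals some $g^i$ with $i<k+m$.
Hence $\dom f^j$ is the same for all $j\ge k+m$, and $f^{k+m}=f^{k+2m}$.
\end{proof}

We say that an inclusion of semigroups $S\subseteq T$ \emph{reflects divisibility} if, for all $a,b\in S$,
\[
a\in bT^1\Rightarrow a\in bS^1,\qquad a\in T^1b\Rightarrow a\in S^1b,\qquad a\in T^1bT^1\Rightarrow a\in S^1bS^1 .
\]
This property passes to composites of inclusions and to unions of chains.

\subsection{Regularity and factorisability}
An element $a$ is \emph{regular} in a semigroup $T$ if $a\in aTa$, and $T$ is \emph{regular} if all its elements are.
A monoid is \emph{factorisable} (or unit-regular) if each element is the product of an idempotent and a unit.
Such a monoid is regular.
The next lemma uses the matrix construction of \cite{RA}.

\begin{Lem}\label{units}
Let $R$ be a regular semigroup and $G$ an infinite group with $|G|\ge|R|$.
There is a factorisable monoid $F\supseteq R$ with group of units $G$ such that:
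\begin{enumerate}
\item[(i)] the inclusion reflects divisibility;
\item[(ii)] every subgroup of $F$ not contained in $G$ is isomorphic to a subgroup of $R$;
\item[(iii)] if $R$ and $G$ are both periodic, or both locally finite, then so is $F$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose distinct elements $g_r\in G\setminus\{1\}$ for $r\in R$.
Choose $\mu\colon G\to R^1$ with $\mu(1)=1$ and $r\mu(g_r)r=r$ for all $r\in R$.
Extend the multiplication of $G$ to $F=G\cup(G\times R\times G)$ by
\[
\begin{gathered}
k(g,r,h)=(kg,r,h),\qquad (g,r,h)k=(g,r,hk),\\
(g,r,h)(g',r',h')=(g,r\mu(hg')r',h').
\end{gathered}
\]
This is associative, the group of units is $G$, and $r\mapsto(1,r,1)$ embeds $R$.
Part (i) follows by comparing middle entries.

Let $x=(g,r,h)$ and $u=h^{-1}g_rg^{-1}$.
Then $xux=x$, so $x=(xu)u^{-1}$ with $xu$ idempotent.
Thus $F$ is factorisable.
With $c=\mu(hg)$ we have $x^j=(g,(rc)^{j-1}r,h)$, so $x$ is $m$-periodic if $rc$ is.

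If $x$ lies in a subgroup, then all elements of this subgroup have outer entries $g$ and $h$, and $(g,r,h)\mapsto rc$ is a homomorphism on it.
This homomorphism is injective, since $r=rcr_0$ where $(g,r_0,h)$ is the identity of the subgroup.
This proves (ii).

Finally, let $R$ and $G$ be locally finite.
The group entries of finitely many elements of $F$ generate a finite group $G_0$.
Their middle entries, together with $\mu(G_0)$, generate a finite subsemigroup of $R^1$.
So these elements generate a finite subsemigroup of $F$.
\end{proof}

\subsection{Free Burnside groups}
The following result is needed only in Section \ref{add}.
Let $B(r,N)$ be the free Burnside group of rank $r\ge2$ and exponent $N$.
A \emph{$(\xi,N)$-move} replaces a reduced group word $pu^jq$, where $j>N/2-\xi$, by the reduced form of $pu^{j-N}q$.

\begin{Prop}\label{coulon} \cite{C}
For each $r\ge 2$ there are numbers $\xi$ and $N_0$ with the following property.
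For every odd $N\ge N_0$, a reduced word is trivial in $B(r,N)$ if and only if a finite sequence of $(\xi,N)$-moves takes it to the empty word.
\end{Prop}

\section{Main result}

Starting from a semigroup $S$, we construct an oversemigroup $S^\sharp$ in which every element of $S$ is regular, and then we iterate.
The following example shows why the new elements must not simply undo the old ones.

\begin{Ex}
Let $S=\{x_1,x_2,s,t,y_1,y_2,0\}$, where $x_1s=x_2t=y_1$, $x_2s=x_1t=y_2$, and all other products are $0$.
Then $S$ is aperiodic, and right multiplication by $s$ is injective on $\{x_1,x_2\}$.
Suppose that an oversemigroup contains an element $s'$ with $y_1s'=x_1$ and $y_2s'=x_2$.
Then right multiplication by $ts'$ interchanges $x_1$ and $x_2$, so the oversemigroup is not aperiodic.
\end{Ex}

Fix an arbitrary semigroup $S$, and let
\[
Y=\{(y_r)_{r\in S^1} : y_r\in S^1r \text{ for every } r\in S^1\}.
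\]
We call $y_1$ the \emph{label} of $y\in Y$.
The monoid $S^1$ acts on $Y$ by
\[
(yt)_r=y_{tr}\qquad(y\in Y,\ t,r\in S^1).
\]
Let $\iota\in Y$ be given by $\iota_r=r$.
The label of $\iota t$ is $t$, so the action is faithful, and we regard the elements of $S^1$ as transformations of $Y$.

For $s\in S$ define $e_s\colon Y\to Y$ by
\[
(ye_s)_r=\begin{cases} y_r&\text{if } r\in sS^1,\\ r&\text{otherwise.}\end{cases}
\]
Each of the equalities $ys=y's$ and $ye_s=y'e_s$ says that $y$ and $y'$ agree on $sS^1$.
Hence there is a well-defined partial transformation $\ol s$ of $Y$, with domain $Ys$, such that $(ys)\ol s=ye_s$.
We have $s\ol s=e_s$ and $e_ss=s$, and therefore
\begin{equation}\label{reg}
s\ol ss=s .
\end{equation}

Let $S^\sharp$ be the semigroup of partial transformations of $Y$ generated by $S$ and all $\ol s$ $(s\in S)$.
If $S$ is finite, then so are $Y$ and $S^\sharp$.
Let $P$ be the monoid of transformations of $Y$ generated by $S^1$ and all $e_s$ $(s\in S)$.

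\begin{Lem}\label{basic}
Let $s,s'\in S$ and $t,n,r\in S^1$.
\begin{enumerate}
\item[(i)] If $t=sr$, then $\ol st\subseteq r$.
\item[(ii)] If $t=ns$, then $t\ol s=ne_s$.
\item[(iii)] If $t\notin sS^1$, then every element of $\im(\ol st)$ has label $t$.
\item[(iv)] If $t\notin sS^1$ and $t\notin S^1s'$, then $\ol s\,t\,\ol{s'}$ is the empty mapping.
\end{enumerate}
\end{Lem}

\begin{proof}
By (\ref{reg}), $\ol ss$ is the identity mapping of $Ys$, which gives (i).
Part (ii) follows from $s\ol s=e_s$.
For (iii), the label of $(ys)\ol st$ is $(ye_s)_t=t$.
For (iv), an element $ys'$ of $\dom\ol{s'}$ has label $y_{s'}\in S^1s'$, so by (iii) it does not lie in $\im(\ol st)$.
\end{proof}

We first show that $P$ is close to $S$.
Say that $n\in S^1$ \emph{underlies} a transformation $p$ of $Y$ if there are a set $K\subseteq S^1$ and a function $\kappa\colon S^1\setminus K\to S^1$ such that, for all $y\in Y$,
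\[
(yp)_r=\begin{cases} y_{nr}&\text{if } r\in K,\\ \kappa(r)&\text{otherwise.}\end{cases}
\]

\begin{Lem}\label{P}
\begin{enumerate}
\item[(i)] If $n$ underlies $p$ and $n'$ underlies $p'$, then $nn'$ underlies $pp'$.
Every element of $P$ has an underlying element.
\item[(ii)] If $n$ underlies $p$ and $n$ is $m$-periodic, then $p$ is $m$-periodic.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $K$ and $K'$ be the sets belonging to $p$ and $p'$.
If $r\in K'$ and $n'r\in K$, then $(ypp')_r=y_{nn'r}$.
Otherwise $(ypp')_r$ does not depend on $y$.
The second assertion follows, since $t\in S^1$ underlies itself and $1$ underlies $e_s$.

(ii) Let $n^k=n^{k+m}$, and fix $r\in S^1$.
If $n^ir\in K$ for all $i\ge0$, then $(yp^j)_r=y_{n^jr}$ for all $j$.
Otherwise the least $i$ with $n^ir\notin K$ is less than $k+m$, and $(yp^j)_r=\kappa(n^ir)$ for all $j>i$.
Thus $p^{k+m}=p^{k+2m}$.
\end{proof}

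The next lemma is the main point.
Up to cyclic permutation and restriction, a product of generators of $S^\sharp$ is either nilpotent or a member of $P$.

\begin{Lem}\label{periods}
If $S$ is periodic, then so is $S^\sharp$, and the period of each element of $S^\sharp$ divides the period of some element of $S$.
\end{Lem}

\begin{proof}
Consider a product
\[
w=t_0\ol{s_1}t_1\cdots\ol{s_k}t_k\qquad(t_i\in S^1,\ s_i\in S).
\]
We prove by induction on $k$ that there is $n\in S^1$ such that $w$ is $m$-periodic whenever $n$ is.
For $k=0$ take $n=t_0$.
Let $k\ge1$.
By Lemma \ref{per}(i) we may move $t_0$ to the end, and so assume that $t_0=1$.
Put $s_{k+1}=s_1$.

Suppose that $t_i=s_ir$ for some $i\ge1$ and $r\in S^1$.
By Lemma \ref{basic}(i), $w$ is a restriction of the product obtained by replacing $\ol{s_i}t_i$ with $r$.
That product has $k-1$ barred factors, so the induction hypothesis and Lemma \ref{per}(ii) apply.

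We may therefore assume that $t_i\notin s_iS^1$ for all $i\ge1$.
If $t_i\notin S^1s_{i+1}$ for some $i\ge 1$, then $w^2$ is empty by Lemma \ref{basic}(iv), and $w$ is $1$-periodic.
Otherwise write $t_i=n_is_{i+1}$ for $1\le i\le k$.
By Lemma \ref{basic}(ii), the cyclic permutation
\[
(t_1\ol{s_2})(t_2\ol{s_3})\cdots(t_k\ol{s_1})=n_1e_{s_2}n_2e_{s_3}\cdots n_ke_{s_1}
\]
of $w$ lies in $P$.
Lemmas \ref{P} and \ref{per}(i) complete the induction.
\end{proof}

To control whole subgroups we need to know which barred factors survive in a product.
By a \emph{word} we mean a word in the letters $s$ and $\ol s$ $(s\in S)$.
We use the same symbol for a word and for the partial transformation it represents.
For every $s\in S$ and $t\in sS^1$, fix $s\backslash t\in S^1$ with $s(s\backslash t)=t$.
Reading a word $w$ from left to right, we compute a sequence
\[
\red(w)=(t_0,s_1,t_1,\dots,s_k,t_k)
\]
as follows.
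Start with the sequence $(1)$.
On reading $\ol s$, append the entries $s,1$.
On reading $a\in S$, replace the last entry $t_k$ by $t_ka$.
Then, as long as $k\geq1$ and $t_k\in s_kS^1$, replace the last three entries $t_{k-1},s_k,t_k$ by the single entry $t_{k-1}(s_k\backslash t_k)$, decreasing $k$ by one.
In such a step we say that the barred letter which produced $s_k$ is \emph{cancelled}.

By Lemma \ref{basic}(i), and because $1\notin sS^1$ for $s\in S$, we have
\begin{equation}\label{red}
w\subseteq t_0\ol{s_1}t_1\cdots\ol{s_k}t_k,\qquad t_i\notin s_iS^1\quad(1\le i\le k).
\end{equation}
While a barred letter is uncancelled, the entries following it are computed from the letters to its right alone.
So whether it is cancelled depends only on that letter and on the part of the word to its right.
It can be cancelled only after all barred letters read since have been cancelled.

\begin{Lem}\label{words}
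Let $w$ be a word.
\begin{enumerate}
\item[(i)] If all barred letters of $w$ are cancelled, then $w\subseteq t$ for some $t\in S^1$.
\item[(ii)] Otherwise all elements of $\im w$ have the same label.
\item[(iii)] If $w$ begins with a letter $\ol s$ which is not cancelled, then $w\subseteq\ol sp$ for some $p\in P$.
\end{enumerate}
\end{Lem}

\begin{proof}
Parts (i) and (ii) follow from (\ref{red}) and Lemma \ref{basic}(iii).
In (iii) we have $t_0=1$ and $s_1=s$, and we may assume that $w$ is not the empty mapping.
By Lemma \ref{basic}(iv) we can write $t_i=n_is_{i+1}$ for $1\le i<k$.
Then Lemma \ref{basic}(ii) gives $w\subseteq\ol s\,n_1e_{s_2}\cdots n_{k-1}e_{s_k}t_k$.
\end{proof}

\begin{Lem}\label{green}
The inclusion $S\subseteq S^\sharp$ reflects divisibility.
\end{Lem}

\begin{proof}
Let $a=vbw$, where $a,b\in S$ and $v,w$ are possibly empty words.
Suppose first that $w\subseteq t$ with $t\in S^1$; if $w$ is the empty word, take $t=1$.
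Comparing the labels of the images of $\iota$ gives
\[
a=(\iota v)_{bt}\in S^1bt,
\]
and $a=bt$ if $v$ is the empty word.
This gives the required conclusion for each of the three kinds of divisibility.

Otherwise $w$ is not the empty word and, by Lemma \ref{words}, the label $y_a$ of $ya$ is the same for all $y\in Y$.
Since $y_a$ can be any element of $S^1a$, we get $a=ba\in bS^1$.
\end{proof}

\begin{Lem}\label{groups}
If $S$ is finite, then every subgroup of $S^\sharp$ divides a subgroup of $S$.
\end{Lem}

\begin{proof}
Let $G$ be a subgroup of $S^\sharp$ with identity $\varepsilon$, and put $Z_0=\im\varepsilon$.
We may assume that $Z_0\ne\emptyset$.
Restriction to $Z_0$ identifies $G$ with a group of permutations of $Z_0$.

Call a word \emph{admissible} if it is a possibly empty prefix of a word representing an element of $G$.
An admissible word $U$ is defined and injective on $Z_0$, so it induces a bijection $Z_0\to Z_0U$.
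Only finitely many bijections arise in this way.
Choose an admissible word for each of them, extend each chosen word to a word representing $\varepsilon$, and concatenate the results.
We obtain a word $X$ representing $\varepsilon$ such that every bijection induced by an admissible word is induced by a prefix of $X$.

We claim that there is a bijection $u\colon Z_0\to Z\subseteq Y$ such that every member of the group $u^{-1}Gu$ is the restriction to $Z$ of an element of $P$.
There are two cases.

First suppose that, for some admissible word $U$, all barred letters of $XU$ are cancelled.
Then the same is true of every suffix of $XU$.
Let $u\colon Z_0\to Z$ be the bijection induced by $U$, and hence also by $XU$.
For $g\in G$, the bijection $gu$ is induced by an admissible word.
So we can write $X=X'X''$ where $X'$ induces $gu$.
The suffix $X''U$ then induces $u^{-1}g^{-1}u$ on $Z$.
By Lemma \ref{words}(i), this permutation is a restriction of an element of $S^1\subseteq P$.

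Now suppose that there is no such $U$.
In particular, $X$ has an uncancelled barred letter.
Let $\ol s$ be the leftmost one, and write $X=AB$ where $A$ ends with this letter.
It remains uncancelled in $XU$ for every admissible $U$.
Indeed, otherwise take the shortest prefix $U'$ of $U$ such that it is cancelled in $XU'$.
Then $U'$ is admissible and all barred letters of $XU'$ are cancelled, a contradiction.

Let $u\colon Z_0\to Z$ be the bijection induced by $A$.
Then $Z\subseteq\im\ol s$, and $B$ induces $u^{-1}$ on $Z$.
Let $g\in G$ be represented by the word $V$.
As $VA$ is admissible, the first letter of $\ol sBVA$ is not cancelled.
By Lemma \ref{words}(iii), $\ol sBVA\subseteq\ol sp$ for some $p\in P$.
Since $Z\subseteq\im\ol s$, the permutation $u^{-1}gu$ induced on $Z$ by $BVA$ is a restriction of $p$.
This proves the claim.

Let $Q$ consist of the pairs $(p,n)\in P\times S^1$ such that $n$ underlies $p$ and $p$ restricts on $Z$ to a member of $u^{-1}Gu$.
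By Lemma \ref{P}(i) and the claim, $Q$ is a finite semigroup with a homomorphism onto $G$.
Hence some subgroup $H$ of $Q$ maps onto $G$.
If $(p,n)\in H$ and $n$ is idempotent, then $(p,n)$ is $1$-periodic by Lemma \ref{P}(ii), and so it is the identity of $H$.
Thus the second projection embeds $H$ in a subgroup of $S^1$, and $G$ divides a subgroup of $S$.
\end{proof}

Iterating the construction gives the main theorem.

\begin{Thm}\label{main}
Every semigroup $S$ is contained in a regular semigroup $R$ such that the inclusion reflects divisibility and the following hold.
\begin{enumerate}
\item[(i)] If $S$ is periodic, then so is $R$, and the period of each element of $R$ divides the period of some element of $S$.
In particular, if $S$ is aperiodic, then so is $R$.
\item[(ii)] If $S$ is finite, then $R$ is locally finite, and every subgroup of $R$ is finite and divides a subgroup of $S$.
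\item[(iii)] For every infinite group $G$ with $|G|\ge|S|$, the semigroup $R$ embeds in a factorisable monoid $F$ with group of units $G$, whose subgroups outside $G$ are isomorphic to subgroups of $R$.
If $S$ and $G$ are periodic, then so is $F$.
If $S$ is finite and $G$ is locally finite, then $F$ is locally finite.
\end{enumerate}
Consequently, every periodic semigroup embeds in a periodic factorisable monoid.
\end{Thm}

\begin{proof}
Put $S_0=S$, $S_{i+1}=S_i^\sharp$ and $R=\bigcup_{i\ge0}S_i$.
By (\ref{reg}), every element of $S_i$ is regular in $S_{i+1}$, so $R$ is regular.
The inclusion reflects divisibility by Lemma \ref{green}, and (i) follows from Lemma \ref{periods} by induction on $i$.

If $S$ is finite, then so is every $S_i$, and hence $R$ is locally finite.
A finitely generated subgroup of $R$ lies in some $S_i$.
By repeated use of Lemma \ref{groups} it divides a subgroup of $S$, so its order is at most $|S|$.
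Therefore every subgroup of $R$ is finite, and (ii) follows.

Since $S_{i+1}$ is generated by two copies of $S_i$, we have $|R|\le|S|+\aleph_0$.
So (iii) follows from (i), (ii) and Lemma \ref{units}.
For the last assertion, let $G$ be a sufficiently large elementary abelian $2$-group.
\end{proof}

\section{Additional remarks}\label{add}

Theorem \ref{main}(ii) might suggest that every locally finite semigroup embeds in a locally finite regular one.
This is false.
The reason is that, once $ss's=s$, the element $(ps)s'(sq)=psq$ lies in the subsemigroup generated by $ps$, $s'$ and $sq$, although that subsemigroup need not contain $p$ or $q$.

\begin{Thm}\label{lf}
There is a locally finite semigroup, satisfying $x^2=xyx=0$, which embeds in no locally finite regular semigroup.
\end{Thm}

\begin{proof}
Let $T$ be the semigroup with generators $s$, $p_{i,k}$ and $q_{i,k}$ $(i\in\{0,1\},\ k\ge0)$, presented by the rewriting rules
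\[
p_{i,k}\,s\,q_{i,k}\to p_{i,k+1}\,s,\qquad p_{1-i,k}\,s\,q_{i,k}\to s\,q_{i,k+1}.
\]
The rules reduce length, and their left-hand sides are distinct and cannot overlap.
Hence every word has a unique irreducible form.
In particular, the elements $p_{0,n}s$ $(n\ge0)$ are distinct.

Call $k$ the \emph{level} of $p_{i,k}$ and $q_{i,k}$.
Every word equal to $p_{0,n}s$ in $T$ is obtained from it by applying the rules backwards.
We claim that after $j\ge1$ backward steps the word has the form
\[
U\,p_{i,n-j}\,s\,q_{i',n-j}\,V,
\]
where $UV$ consists of exactly one letter of each level strictly between $n-j$ and $n$.
This is clear for $j=1$.
A further step replaces $s$ and one of its two neighbours by a word $p_{l,n-j-1}\,s\,q_{l',n-j-1}$, and the other neighbour joins $U$ or $V$.
This proves the claim.
It follows that no word equal to $p_{0,n}s$ contains a letter twice.

Let $S$ be the Rees quotient of $T$ by the ideal of those elements which are not factors of any $p_{0,n}s$.
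A word with a repeated letter is zero in $S$.
Thus $S$ satisfies $x^2=xyx=0$ and is locally finite.
The elements $p_{0,n}s$ remain distinct in $S$.

Suppose that $ss's=s$ in an oversemigroup of $S$.
Then
\[
(p_{i,k}s)\,s'\,(sq_{i,k})=p_{i,k+1}s,\qquad (p_{1-i,k}s)\,s'\,(sq_{i,k})=sq_{i,k+1}.
\]
By induction on $k$, the subsemigroup generated by the five elements $s'$, $p_{0,0}s$, $p_{1,0}s$, $sq_{0,0}$ and $sq_{1,0}$ contains every $p_{i,k}s$ and $sq_{i,k}$.
Hence it is infinite.
\end{proof}

The monoid $F$ of Theorem \ref{main}(iii) is not inverse, even when $S$ is.
In a factorisable inverse monoid each element is a restriction of a unit, and it is then much less clear that the units can be kept periodic.
For bounded torsion and odd period, Proposition \ref{coulon} shows that they can.

\begin{Thm}\label{inv}
Let $S$ be a finitely generated inverse semigroup satisfying $x^n=x^{n+m}$, where $m$ is odd.
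For every sufficiently large odd multiple $N$ of $m$, the following hold.
\begin{enumerate}
\item[(i)] $S$ embeds in a factorisable inverse monoid which satisfies $x^N=x^{2N}$.
\item[(ii)] $S$ has an $E$-unitary cover which embeds in a semidirect product of a semilattice by a group satisfying $x^N=1$.
\end{enumerate}
The lower bound for $N$ depends only on $n$ and on the number of generators.
\end{Thm}

\begin{proof}
Represent $S$ faithfully by partial bijections of a set $X$, and let $a_1,\dots,a_r$ be generators, with $r\ge2$.
Group words in $a_1,\dots,a_r$ then act on $X$ by partial bijections.
Take $\xi$ and $N_0$ from Proposition \ref{coulon}, and let $N\ge N_0$ be an odd multiple of $m$ with $N/2-\xi\ge n$.
Put $B=B(r,N)$.

We claim that if a word $w$ is trivial in $B$ and $xw$ is defined, then $xw=x$.
Free reduction changes neither the fact that $xw$ is defined nor its value.
By Proposition \ref{coulon}, it suffices to prove the same for a $(\xi,N)$-move.
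Let $w=pu^jq$ with $j>N/2-\xi$, and put $z=xp$.
Since $j\geq n$, the point $zu^n$ is defined, and it equals $(zu^m)u^n$ by the identity assumed in $S$.
As $u^n$ is injective, $zu^m=z$.
Therefore $zu^i$ is defined for every integer $i$ and depends only on $i$ modulo $m$.
Hence $xpu^{j-N}q=xw$, and the claim follows.

Let $X'$ be the quotient of $X\times B$ by the equivalence generated by the pairs
\[
(xa_i,g)\sim(x,a_ig)\qquad(x\in\dom a_i,\ g\in B).
\]
The group $B$ acts on $X'$ by right multiplication in the second entry.
Two pairs $(x,1)$ and $(x',1)$ are equivalent exactly when $x'=xw$ for a word $w$ which is trivial in $B$.
By the claim, we may identify $x\in X$ with the class of $(x,1)$.
Then the permutation of $X'$ induced by $a_i\in B$ extends the partial bijection $a_i\in S$.

Let $G$ be the group of permutations of $X'$ induced by $B$, and let $F$ consist of all restrictions of members of $G$.
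Then $F$ is a factorisable inverse monoid containing $S$.
For $f\in F$, the power $f^N$ is a restriction of the identity mapping, so $f^N=f^{2N}$.
This proves (i).

As in \cite{MR}, the inverse semigroup $\{(s,g)\in S\times G: s\subseteq g\}$ is an $E$-unitary cover of $S$.
The mapping $(s,g)\mapsto(\dom s,g)$ embeds it in the semidirect product of the semilattice of subsets of $X'$ by $G$.
This proves (ii).
\end{proof}

We end with the finite problem mentioned in the introduction.
Kublanovsky \cite[Section 4]{Ly} asks whether every class obtained from the finite regular aperiodic semigroups by taking homomorphic images, subsemigroups and finite direct products, in any order, is decidable.
The finite regular aperiodic semigroups are closed under homomorphic images and finite products, and by \cite{B2} their divisors are all the finite aperiodic semigroups.
So the question is whether embeddability in a finite regular aperiodic semigroup is decidable.

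By the proof of Theorem \ref{main}, a finite aperiodic semigroup begins a chain of finite aperiodic semigroups, each consisting of elements regular in the next.
Hence every universal sentence, and in particular every quasi-identity, that holds in all locally finite regular aperiodic semigroups holds in all finite aperiodic semigroups.
Any obstruction to a finite embedding must therefore depend on the finiteness of the oversemigroup, and not only on its local finiteness.
We do not know whether such an obstruction exists.

\end{document}
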